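\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}

\title{{\bf Optimality of Iterated Nonlocal Means} \\ {\bf for Images with Sharp Edges}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimax risk for denoising the $n\times n$ pixel averages of a Horizon image, and we show that iterated nonlocal means with isotropic patches attains it. For an $\alpha$-H\"older edge and a fixed noise level, the minimax mean square risk is of order $n^{-(4\alpha-1)/(2\alpha+1)}$. For $\alpha=2$ this is $n^{-7/5}$, which is faster than the rate $n^{-4/3}$ previously quoted as optimal for this model. One pass of nonlocal means has risk about $n^{-1}$, and this has been blamed on isotropy. We prove that a second pass, which compares $3\times3$ patches of a radially blurred version of the first output, comes within a factor $\log^2 n$ of the minimax risk for $1<\alpha\le5/2$. A third pass removes the logarithm for $1<\alpha<5/2$. The algorithm adapts to $\alpha$. The bounds hold for edges that do not run along the image frame, and they allow unknown gray levels, corners, junctions, an unknown optical blur and an unknown periodic texture.
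\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Image denoising}

Nonlocal means (NLM) \cite{BCM} denoises an image by averaging pixels whose surrounding patches look alike. It has no built-in notion of an edge, so it is natural to ask how well it restores one. Maleki, Narayan and Baraniuk \cite{MNB} studied this question for images with a single smooth edge. They found a risk of about $n^{-1}$ on an $n\times n$ grid, compared it with an optimal rate of $n^{-4/3}$, and attributed the gap to the isotropy of the patches. Their sequel \cite{ANLM} nearly closed the gap, in a continuous model, by building edge orientation into the patches.

We return to the pixel model and to the two underlying questions. What is the best possible risk, and can isotropic patch matching reach it? The best risk turns out to be polynomially smaller than $n^{-4/3}$, and isotropic patch matching reaches it.

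\subsection{The minimax framework}

Let $S=\{0,\dots,n-1\}^2$. For $f:[0,1]^2\to[0,1]$ and $p=(i,j)\in S$, let $x_p$ be the mean of $f$ over $[\frac in,\frac{i+1}n)\times[\frac jn,\frac{j+1}n)$. The data are
\[
y_p=x_p+z_p,\qquad z_p \text{ iid } N(0,\sigma^2).
\]
As in \cite{MNB}, the risk of an estimator $\hat f$ on a class $\mathcal F$ and the minimax risk are
\[
R_n(\mathcal F,\hat f)=\sup_{\mathcal F}\frac1{n^2}\,\E\sum_{p\in S}(\hat f_p-x_p)^2,\qquad R_n^*(\mathcal F)=\inf_{\hat f}R_n(\mathcal F,\hat f).
\]
The noise level $\sigma$ is known, and it is fixed except in Theorem \ref{thm:minimax}. We write $U\lesssim V$ or $U=O(V)$ if $|U|$ is at most $V$ times a constant that depends only on the fixed parameters. We write $U\asymp V$ if $U\lesssim V\lesssim U$.

\subsection{Horizon edge model}

For $\alpha\ge1$, the Horizon class $H^\alpha(C)$ consists of the images $f_h(t_1,t_2)=\mathbf 1_{\{t_2<h(t_1)\}}$, where $h$ is $1$-Lipschitz and
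\[
|h^{(k)}(t)-h^{(k)}(t')|\le C|t-t'|^{\alpha-k},\qquad k=\lceil\alpha\rceil-1.
\]
(The choice $k=\lfloor\alpha\rfloor$ in \cite{MNB} differs only for integer $\alpha$, and our proofs cover it too.) Let $H_0^\alpha(C)$ be the subclass with $1/4\le h\le3/4$ on $[0,1]$. The following theorem is proved in Section \ref{ssec:minimax}.

\begin{thm}\label{thm:minimax}
Fix $\alpha\ge1$, $C>0$ and $\sigma_0>0$. Uniformly over $n\ge8$ and $\sigma_0\le\sigma\le n$,
\begin{equation}\label{eq:minimax}
R_n^*(H^\alpha(C))\asymp R_n^*(H_0^\alpha(C))\asymp\min\Big\{\sigma^{\frac{4\alpha}{2\alpha+1}}\,n^{-\frac{4\alpha-1}{2\alpha+1}},\ \Big(\frac\sigma n\Big)^{\frac{2\alpha}{\alpha+1}}\Big\}.
\end{equation}
For fixed $\sigma$ the minimax risk is therefore of order $n^{-\frac{4\alpha-1}{2\alpha+1}}$.
\end{thm}

Theorem 1 of \cite{MNB} states the rate $n^{-2\alpha/(\alpha+1)}$ for this model, citing Korostelev and Tsybakov \cite{KT}. That rate is correct for randomized point designs \cite{KT} and for continuous white noise \cite{ANLM}. By \eqref{eq:minimax}, it is not correct for pixel averages when $\alpha>1$ and $\sigma$ is fixed. It applies only when $\sigma^2\gtrsim n^{1-1/\alpha}$. At lower noise the edge can be located to within $\varepsilon\ll1$ pixels, and such an error costs $\varepsilon^2$ per column rather than $\varepsilon$. The correction widens the gap found in \cite{MNB}.

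\subsection{Junctions, blur and texture}

Our bounds for NLM hold on a much larger class.

\begin{dfn}\label{dfn:class}
Let $1<\alpha\le5/2$ and $L\ge2$. The class $\mathcal P^\alpha(L)$ consists of the arrays $x_p=\bar f_p+T_p$ built from a scene $f$, a blur $\mu$ and a texture $T$ as follows.

\emph{Scene.} The values (levels) of $f:[0,1]^2\to[0,1]$ are at least $1/L$ apart, and each is taken on a set of area at least $1/L$. Let $\Gamma$ be the set of discontinuities of $f$. There is a set $\Sigma$ of at most $L$ points such that the following hold.
\begin{itemize}
\item[E1:] For $0<r\le r'$, the part of any disc of radius $r'$ within distance $r$ of $\Gamma$ has area at most $Lrr'$.
\item[E2:] For $\xi\in\Gamma\setminus\Sigma$, the disc about $\xi$ of radius $\min\{1,\dist(\xi,\Sigma)\}/L$ lies in $[0,1]^2$. There are levels $a>b$, a unit vector $\nu$ and $|\kappa|\le L$ such that, for $w=\xi+s\nu^\perp+t\nu$ in this disc,
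\[
f(w)=\begin{cases}a&\text{if } t>\kappa s^2+L|w-\xi|^\alpha,\\ b&\text{if } t<\kappa s^2-L|w-\xi|^\alpha.\end{cases}
\]
\end{itemize}

\emph{Blur.} The probability measure $\mu$ has mean zero and is supported within $L$ pixels of the origin. Extend $f$ to the plane by its value at the nearest point of $[0,1]^2$. Then $\bar f_p$ is the mean of $\int f(\cdot+\zeta)\,\mu(d\zeta)$ over pixel $p$.

\emph{Texture.} The array $T:\Z^2\to[-1,1]$ has an integer period $m\le L$ in both coordinates, and its distinct values are at least $1/L$ apart.
\end{dfn}

Condition E1 bounds the length of the edges at every scale. Condition E2 says that the edges are $\alpha$-smooth away from $\Sigma$, which holds the corners, the junctions and the points where an edge meets the frame. Taking no blur and $T=0$, we have $H_0^\alpha(C)\subset\mathcal P^\alpha(L)$ for $L$ large enough (Lemma \ref{lem:inclusion}).

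\subsection{Earlier denoising algorithms}

\subsubsection{Local filters}

Linear and median filters have risk $n^{-2/3}$ on point-sampled images with edges \cite{AD}. The same rate is obtained in \cite{MNB} for isotropic linear filters and a semi-oracle Yaroslavsky filter. Arias-Castro and Donoho \cite{AD} showed that a fine-scale median followed by a coarse-scale median improves the rate to $n^{-6/7}$. Our algorithm follows the same fine-then-coarse plan.

\subsubsection{Geometric methods}

Wedgelets \cite{Don} are credited with the rate $n^{-2\alpha/(\alpha+1)}$, up to a logarithm, for $1\le\alpha\le2$. We know of no faster rate stated for the pixel model, although we do not claim that wedgelets themselves are suboptimal. Bandlets \cite{DLM} handle smoother edges in white noise. That cell averages determine an interface to sub-pixel accuracy is well known in numerical analysis; see \cite{CMS}.

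\subsubsection{Patch-based methods}

For one pass of NLM, \cite{MNB} gives the upper bound $n^{-1}\log^{1/2+\epsilon}n$. It also gives the lower bound $\Omega(n^{-1})$ for a semi-oracle version, under conditions on the tuning. Anisotropic NLM \cite{ANLM} searches over the orientations of long thin patches. In white noise of level $1/n$ it has risk $O(n^{-4/3}\log^{4/3}n)$ for $\alpha=2$. Arias-Castro, Salmon and Willett \cite{ASW} analyze NLM, including a variant that compares patch means, for point samples and Lipschitz boundaries. Weights computed from a first estimate appear in iterated NLM \cite{BC}, in BM3D \cite{BM3D} and in the preprocessed Yaroslavsky filter \cite{SWA}.

\section{Nonlocal means denoising}\label{sec:alg}

For an array $u$ and a nonempty set $N\subset S$, let $u[N]$ be the average of $u$ over $N$. We use $0/1$ weights, so an NLM estimate has the form $y[N(p)]$, where $N(p)$ is a set of pixels that match $p$.

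To decouple the weights from the averaged values we use the standard cloning device \cite{Nem}. Put $\bar\sigma^2=5\sigma^2$. Draw arrays $\omega^{(1)},\dots,\omega^{(5)}$ with iid $N(0,\bar\sigma^2)$ entries, let $\bar\omega$ be their mean, and set $y^{(j)}=y+\omega^{(j)}-\bar\omega$. A covariance computation shows that the arrays $z^{(j)}=y^{(j)}-x$ are independent, with iid $N(0,\bar\sigma^2)$ entries. Risks include this randomization. Taking the conditional expectation given $y$ removes it without increasing the risk.

\paragraph{First pass} Let $\ell=\lceil\log n\rceil$ and $\tau=\ell^{-1/4}$. Let $V(p)=\{v\in\Z^2:|v|_\infty\le\ell,\ p+v\in S\}$, and let $S^\circ$ be the set of pixels for which $V(p)$ is the full square. For $p\in S$ and $q\in S^\circ$ define
\begin{align*}
d^2(p,q)&=\frac1{|V(p)|}\sum_{v\in V(p)}\big(y^{(1)}_{p+v}-y^{(1)}_{q+v}\big)^2,\\
M(p)&=\{q\in S^\circ:d^2(p,q)\le2\bar\sigma^2+\tau\}.
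\end{align*}
Call $p$ \emph{common} if $|M(p)|\ge n^2/\ell$, and \emph{rare} otherwise. Let $A$ be the set of rare pixels. The first pass is ordinary NLM, except that it leaves rare pixels untouched:
\[
u_p=\begin{cases}y^{(2)}[M(p)]&\text{if } p\notin A,\\ y_p^{(2)}&\text{if } p\in A.\end{cases}
\]
The output keeps a noisy halo around the edges. This is known as the rare patch effect \cite{DAG}, and here it is deliberate.

\paragraph{Blur} Fix a smooth radial function $K$, supported in the unit disc, with
\begin{equation}\label{eq:K}
\int_{\R^2}K=1,\qquad\int_\R K(s,0)\,ds=1,\qquad\int_\R s^2K(s,0)\,ds=0.
\end{equation}
These are three independent linear conditions on the radial profile, so such a $K$ exists. For $\delta\ge1$ put $K_\delta=\delta^{-2}K(\cdot/\delta)$ and $(K_\delta*u)(p)=\sum_{q\in S}K_\delta(p-q)u_q$. The \emph{guide patch} of $u$ at $p$ is the scaled $3\times3$ patch
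\[
\gamma_u(p)=\big(\delta\,(K_\delta*u)(p+v)\big)_{|v|_\infty\le1}\in\R^9 .
\]

\paragraph{Second pass} For $B\subset A$ and $p\in B$, let
\begin{equation}\label{eq:N}
N_{u,B}(p)=\{p\}\cup\big\{q\in B\cap M(p):|\gamma_u(p)-\gamma_u(q)|\le\delta^{-1/2}\big\},
\end{equation}
where $|\cdot|$ is the Euclidean norm. Set $N_2(p)=M(p)$ for $p\notin A$ and $N_2(p)=N_{u,A}(p)$ for $p\in A$, and define
\[
\hat f^{\,\delta}_p=y^{(3)}[N_2(p)].
\]
Thus the second pass only prunes the matches of the rare pixels. Among the arrays $\hat f^{\,\delta}$ with $\delta\in\{1,2,4,\dots\}$ and $\delta\le n$, let $\hat f^{\,\rm II}$ be the one nearest to $y^{(5)}$ in Euclidean distance. The copy $y^{(4)}$ is reserved for Section \ref{sec:third}.

The algorithm uses only square patches and a radial kernel. It does not know $\alpha$, $L$, the levels, the blur or the texture. Its cost is $O(n^4)$ up to logarithms, as for NLM itself.

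\section{Main Results}

The next theorem is proved in Section \ref{ssec:two}.

\begin{thm}\label{thm:two}
For every $1<\alpha\le5/2$ and $L\ge2$,
\[
R_n(\mathcal P^\alpha(L),\hat f^{\,\rm II})\lesssim n^{-\frac{4\alpha-1}{2\alpha+1}}\log^2n .
\]
The same bound holds on $H_0^\alpha(C)$ for every $C$.
\end{thm}

By Theorem \ref{thm:minimax}, the exponent is the best possible. For $\alpha=2$ the risk falls from about $n^{-1}$ after one pass to $n^{-7/5}\log^2n$ after two. Theorem \ref{thm:three} in Section \ref{sec:third} shows that a third pass gives exactly the minimax rate $n^{-7/5}$.

The mechanism is as follows. Blurring at scale $\delta$ turns an edge into a ramp with slope of order $1/\delta$. Near the edge, the blurred image is therefore a signed distance function, a fact familiar from threshold dynamics \cite{MBO}. Blurring the raw data leaves noise of size $\sigma/\delta$, so the ramp locates the edge to about $\sigma$ pixels, whatever $\delta$ is. After the first pass, only about $\delta\ell$ of the $\delta^2$ pixels under the kernel are still noisy. The location error then drops to about $\sigma\sqrt{\ell/\delta}$ pixels.

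A $3\times3$ patch of the ramp reveals the offset and direction of the edge, and these determine the pixel value. Up to logarithms, about $\delta$ offset--direction pairs can be told apart, so a typical edge pixel has about $n/\delta$ matches. The variance $\delta/n$ of their average is at most the squared matching error $1/\delta$ when $\delta\le\sqrt n$. For the optimal $\delta$, this is the condition $\alpha\le5/2$.

\section{Proofs of the Main Theorems}

We use the following standard selection bound in all three theorems.

\begin{lem}\label{lem:select}
Let $y=x+z$ with $z\sim N(0,\sigma^2I)$. Let $c_1,\dots,c_k$ be fixed vectors, and let $\hat c$ be the one nearest to $y$. Then, for an absolute constant $C_0$,
\[
\E\|\hat c-x\|^2\le2\min_j\|c_j-x\|^2+C_0\sigma^2\log(2k).
\]
\end{lem}

\begin{proof}
Let $c_*$ be nearest to $x$, and put $r=\|c_*-x\|$ and $\hat r=\|\hat c-x\|$. Let $Z$ be the maximum of $|\ip z{c_j-c_*}|/(\sigma\|c_j-c_*\|)$ over $c_j\ne c_*$. From $\|y-\hat c\|\le\|y-c_*\|$ we get
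\[
\hat r^2-r^2\le2\ip z{\hat c-c_*}\le2\sigma Z(\hat r+r).
\]
Hence $\hat r\le r+2\sigma Z$. Finally, $\E Z^2\lesssim\log(2k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}}\label{ssec:minimax}

Let $\rho(\eta)=\min\{\eta,n\eta^2\}$, and let $\eta_*$ solve $\eta^{1/\alpha}\rho(\eta)=\sigma^2/n^2$. Then
\[
\eta_*=\max\Big\{\Big(\frac\sigma n\Big)^{\frac{2\alpha}{\alpha+1}},\Big(\frac{\sigma^2}{n^3}\Big)^{\frac\alpha{2\alpha+1}}\Big\}\le1,
\]
and $\rho(\eta_*)=\sigma^2\eta_*^{-1/\alpha}/n^2$ is the right side of \eqref{eq:minimax}.

\emph{Upper bound.} Suppose that $|h-\tilde h|\le\eta$ on $[0,1]$, and let $x,\tilde x$ be the two arrays. In each column the differences $|x_p-\tilde x_p|$ sum to at most $n\eta$. So each of them is at most $\min\{1,n\eta\}$, and
\begin{equation}\label{eq:column}
\text{each column contributes at most } n\rho(\eta)\text{ to }\|x-\tilde x\|^2.
\end{equation}
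If $|h(0)|>2$ the image is constant, so we may assume $|h|\le3$ on $[0,1]$. The contours then lie in a bounded ball of $C^\alpha[0,1]$. Such a ball has an $\eta$-net in the supremum norm with log-cardinality $O(\eta^{-1/\alpha})$ for $\eta\le1$ \cite{KolT}. Lemma \ref{lem:select}, applied to the arrays of an $\eta_*$-net, gives risk $O(\rho(\eta_*)+\sigma^2\eta_*^{-1/\alpha}/n^2)=O(\rho(\eta_*))$.

\emph{Lower bound.} Since $\sigma^2/n^2\le\eta_*^{1+1/\alpha}\le\eta_*^{2/\alpha}$, we have $n\eta_*^{1/\alpha}\ge\sigma_0$. So the integer $b=\max\{8,\lceil n\eta_*^{1/\alpha}\rceil\}$ satisfies $b\le n$ and $b\asymp n\eta_*^{1/\alpha}$. Fix a smooth $\chi:\R\to[0,1]$, supported in $(0,1)$ and equal to $1$ on $[1/4,3/4]$. For $\theta\in\{0,1\}^{\lfloor n/b\rfloor}$ put
\[
h_\theta(t)=\frac{\lfloor n/2\rfloor}n+\eta\sum_{j=0}^{\lfloor n/b\rfloor-1}\theta_j\,\chi\Big(\frac{nt}b-j\Big),\qquad\eta=c\Big(\frac bn\Big)^\alpha\asymp\eta_* .
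\]
For a small constant $c$, all these images lie in $H_0^\alpha(C)$. Their arrays are $x^0+\sum_j\theta_j\Delta_j$, where the $\Delta_j$ are supported on disjoint groups of $b$ columns.

At least $b/4$ columns of each group lie under the plateau of $\chi$. In such a column, $\Delta_j$ has $\lfloor n\eta\rfloor$ entries equal to $1$ and one entry equal to $n\eta-\lfloor n\eta\rfloor$. Their squares sum to at least $n\rho(\eta)/2$. Together with \eqref{eq:column}, this gives $\|\Delta_j\|^2\asymp bn\rho(\eta_*)\asymp\sigma^2$.

Under the uniform prior on $\theta$, the problem splits into independent two-point Gaussian problems with separation $\asymp\sigma$. Each has Bayes risk $\gtrsim\sigma^2$. Hence $R_n^*(H_0^\alpha(C))\gtrsim\lfloor n/b\rfloor\sigma^2/n^2\asymp\rho(\eta_*)$. \qed

\medskip
Measuring the loss in $L^2([0,1]^2)$ does not restore the old rate. In that loss each bump costs $\asymp\eta b/n$, so the same prior gives the lower bound $\Omega(\eta_*)$. For fixed $\sigma$ and $\alpha=2$ this is $\Omega(n^{-6/5})$.

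\subsection{Proof of Theorem \ref{thm:two}}\label{ssec:two}

We first check that the second claim follows from the first.

\begin{lem}\label{lem:inclusion}
For $1<\alpha\le5/2$ and $C>0$, we have $H_0^\alpha(C)\subset\mathcal P^\alpha(L)$ for all large $L$.
\end{lem}

\begin{proof}
Here $\Gamma$ is the graph of $h$, and we let $\Sigma$ be its two endpoints. The Lipschitz bound and $1/4\le h\le3/4$ give E1, the area condition, and the inclusion of the discs in E2.

At $\xi\in\Gamma$ put $\beta=(1+h'(\xi_1)^2)^{1/2}$ and $\nu=(h'(\xi_1),-1)/\beta$. Put $\kappa=-h''(\xi_1)/(2\beta^3)$ if $\alpha>2$, and $\kappa=0$ otherwise; $\kappa$ is bounded over the class. We have $|w_1-\xi_1|=|s|/\beta+O(|t|)$ and $|t|\le|t-\kappa s^2|+|\kappa|s^2$. So Taylor's formula gives
\[
h(w_1)-w_2=\beta(t-\kappa s^2)+O\big(|t-\kappa s^2|\,|w-\xi|+|w-\xi|^\alpha\big).
\]
For large $L$, this has the sign of $t-\kappa s^2$ whenever $|w-\xi|\le1/L$ and $|t-\kappa s^2|>L|w-\xi|^\alpha$.
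\end{proof}

The rest of the proof has three steps. We show that the first pass cleans all pixels away from the edges, that the guide patch encodes the local geometry, and that matching guide patches gives small bias and variance.

\subsubsection{Conventions}

We may assume that $n$ is large. From now on lengths are measured in pixels, and each pixel is identified with its center. Then $\bar f_p=\int f(p+w)\psi(w)\,dw$. Here $\psi$ is the convolution of $\mu$ with the indicator of the centered unit square. It is a probability density, bounded by $1$ and supported within distance $r_0=L+1$ of the origin. By E1, for $1\le r\le r'$,
\begin{equation}\label{eq:count}
\text{a disc of radius $r'$ contains $O(rr')$ pixels within distance $r$ of }\Gamma.
\end{equation}

Let $\delta$ be the power of two with $1\le\delta\,n^{-(2\alpha-2)/(2\alpha+1)}<2$. Then $\delta$ exceeds any fixed power of $\ell$, and
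\begin{equation}\label{eq:delta}
\delta\le2\sqrt n,\qquad\delta^\alpha n^{1-\alpha}\lesssim\delta^{-1/2},\qquad\frac1{n\delta}\le n^{-\frac{4\alpha-1}{2\alpha+1}} .
\end{equation}
By Lemma \ref{lem:select}, applied conditionally on the first four copies, it suffices to prove
\begin{equation}\label{eq:goal}
\E\|\hat f^{\,\delta}-x\|^2\lesssim n\ell^2/\delta .
\end{equation}

If the set $N(p)$ is independent of the copy being averaged, the conditional mean square error at $p$ is
\[
\mathcal L(p)=(x[N(p)]-x_p)^2+\bar\sigma^2/|N(p)| .
\]
This is always $O(1)$. We may therefore discard events of probability $O(n^{-3})$ that depend only on earlier copies. In particular, we may assume that any $O(n^2)$ given centered Gaussian variables of this kind are all $O(\sqrt\ell)$ times their standard deviations.

Call a pixel $p$ \emph{flat} if $\dist(p,\Gamma)>3\ell$. Then $\bar f_{p+v}$ equals the level $f(p)$ for all $v\in V(p)$. By \eqref{eq:count}, only $O(n\ell)$ pixels are not flat.

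Suppose that $p$ is not flat and $\dist(p,\Sigma)\ge20L\ell$. Choose a nearest point $\xi\in\Gamma$, take $a,b,\nu,\kappa$ from E2, and put $J=a-b\in[1/L,1]$. In pixel units, E2 says that $f=b+J\mathbf 1_{\{t>\kappa s^2/n\}}$ on its disc, except where
\begin{equation}\label{eq:band}
|t-\kappa s^2/n|\le Ln^{1-\alpha}|w-\xi|^\alpha .
\end{equation}
Since $f$ changes value across this band, $\Gamma$ contains points $\xi+s\nu^\perp+o(s)$ for all small $s$. As $\xi$ is nearest to $p$, it follows that $p-\xi=\varphi\nu$ with $|\varphi|=\dist(p,\Gamma)\le3\ell$. We add the subscript $p$ to $a,b,J,\varphi,\nu$ when needed.

Define the edge profile
\[
g(\varphi,\nu)=\int\psi(w)\mathbf 1_{\{\varphi+\ip w\nu>0\}}\,dw .
\]
It is Lipschitz in $(\varphi,\nu)$, because $\psi$ is bounded and has bounded support. The disc of E2 has radius at least $10\ell$. Within distance $10\ell$ of $\xi$, the band \eqref{eq:band} lies in the strip $|t|\lesssim\ell^2/n+\ell^\alpha n^{1-\alpha}\lesssim\delta^{-1/2}$. Hence, for $|v|_\infty\le\ell$,
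\begin{align}
\bar f_{p+v}&=b+Jg(\varphi+\ip v\nu,\nu)+O(\delta^{-1/2}),\label{eq:profile}\\
\bar f_{p+v}&=\begin{cases}a&\text{if }\varphi+\ip v\nu\ge r_0+1,\\ b&\text{if }\varphi+\ip v\nu\le-(r_0+1).\end{cases}\label{eq:pure}
\end{align}

\subsubsection{The first pass}

Let $D^2(p,q)$ be defined like $d^2(p,q)$, with $x$ in place of $y^{(1)}$.

\begin{lem}\label{lem:first}
With probability $1-O(n^{-3})$, the following hold.
\begin{itemize}
\item[(a)] Let $p\in S$ and $q\in S^\circ$. If $D^2(p,q)\le\tau/2$, then $q\in M(p)$. If $q\in M(p)$, then $D^2(p,q)\le2\tau$.
\item[(b)] Every flat pixel is common.
\item[(c)] If $p$ is common and $\dist(p,\Sigma)\ge20L\ell$, then $|x[M(p)]-x_p|\lesssim\ell^2/n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The case $p=q$ is trivial. For $p\ne q$ we have $\E d^2=D^2+2\bar\sigma^2$. Even when the patches overlap, $d$ is a Lipschitz function of the standardized noise, with constant $\lambda=2\bar\sigma/\ell$. A $\lambda$-Lipschitz function of a standard Gaussian vector has variance at most $\lambda^2$, and it deviates from its mean by more than $r$ with probability at most $2e^{-r^2/(2\lambda^2)}$ \cite{BLM}. A union bound over the $n^4$ pairs gives $|d^2-D^2-2\bar\sigma^2|\lesssim\ell^{-1/2}$ for all of them, with probability $1-O(n^{-3})$. Since $\ell^{-1/2}=o(\tau)$, (a) follows. The other claims are consequences of (a).

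(b) Let $p$ be flat. Tile the image by $m\times m$ blocks, and remove those within distance $4\ell$ of $\Gamma$ or of the frame. This removes area $O(n\ell)$. So $f=f(p)$ on at least $n^2/(2Lm^2)$ of the remaining blocks. Each contains a flat pixel $q\in S^\circ$ with $q\equiv p$ modulo $m$, and then $D(p,q)=0$. Thus $|M(p)|\ge n^2/\ell$.

(c) The non-flat pixels form a fraction $O(\ell^2/n)$ of $M(p)$. So it suffices to show that $x_q=x_p$ for every flat $q\in M(p)$.

Call a level $a'$ \emph{abundant} if $V(p)$ contains $\gtrsim\ell^2$ disjoint $m\times m$ blocks of offsets on which $\bar f_{p+v}=a'$. In that case (a) shows that, on one of these blocks,
\[
|a'-f(q)+T_{p+v}-T_{q+v}|\lesssim\sqrt\tau .
\]
The texture difference has mean zero on the block, so $|a'-f(q)|\lesssim\sqrt\tau$. The levels are separated, so $a'=f(q)$. The texture values are also separated, so $T_{p+v}=T_{q+v}$ on the block. By periodicity, $T_p=T_q$.

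If $p$ is flat, then $\bar f_p$ is an abundant level, and $x_p=x_q$. By \eqref{eq:pure}, the same is true if $p$ is not flat and $|\varphi_p|\ge r_0+1$. In the remaining case, \eqref{eq:pure} makes both $a_p$ and $b_p$ abundant. This is impossible, since they cannot both equal $f(q)$.
\end{proof}

We work on this event from now on. By (c), the common pixels contribute
\begin{equation}\label{eq:common}
\sum_{p\notin A}\mathcal L(p)\lesssim\ell^4
\end{equation}
when $N(p)=M(p)$. This includes the $O(\ell^2)$ pixels near $\Sigma$.

Call a rare pixel \emph{regular} if $\dist(p,\Sigma)\ge4L\delta$. By (b) and \eqref{eq:count}, we have $|A|\lesssim n\ell$, and any disc of radius $O(\delta)$ contains $O(\delta\ell)$ rare pixels. In particular, only $O(\delta\ell)$ rare pixels are not regular. For a regular pixel $p$, the disc of E2 has radius at least $3\delta$. So $p\in S^\circ$, and all lattice points within distance $2\delta+2$ of $p$ lie in $S$, at distance at least $20L\ell$ from $\Sigma$.

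\subsubsection{The guide}

Let $\bar T$ be the mean of $T$ over a period.

\begin{lem}\label{lem:guide}
Let $p$ be regular, $|v|_\infty\le1$ and $\lambda\in\{\delta,2\delta\}$. Then
\[
\lambda\,(K_\lambda*x)(p+v)=\lambda\Big(\frac{a+b}2+\bar T\Big)+J\big(\varphi+\ip v\nu\big)+O(\delta^{-1/2}).
\]
\end{lem}

\begin{proof}
Put $w=p+v$. The derivatives of $K_\lambda$ of order $k\le2$ are $O(\delta^{-2-k})$. The midpoint rule on each residue class modulo $m$ gives $(K_\lambda*T)(w)=\bar T+O(\delta^{-2})$.

Next we replace the sum over pixels by an integral. Let $f_\mu=\int f(\cdot+\zeta)\,\mu(d\zeta)$. For a pixel $q$, consider
\[
\int_{\text{pixel }q}\big[K_\lambda(w-w')-K_\lambda(w-q)\big]f_\mu(w')\,dw'.
\]
This is $O(\delta^{-4})$ if $f_\mu$ is constant on the pixel, because the linear term integrates to zero. Otherwise it is $O(\delta^{-3})$. There are $O(\delta^2)$ relevant pixels of the first kind and, by \eqref{eq:count}, $O(\delta)$ of the second. Writing $\Phi(w)=\int K_\lambda(w-w')f(w')\,dw'$, we obtain
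\[
(K_\lambda*\bar f)(w)=\int\Phi(w+\zeta)\,\mu(d\zeta)+O(\delta^{-2})=\Phi(w)+O(\delta^{-2}).
\]
The last step holds because $\mu$ is centered and the second derivatives of $\Phi$ are $O(\delta^{-2})$.

In the coordinates of E2 we have $w=(s_0,t_0)$, with $|s_0|\le2$ and $t_0=\varphi+\ip v\nu$. By \eqref{eq:delta}, the band \eqref{eq:band} meets the support of the kernel in area $O(\delta\cdot\delta^{-1/2})$. The kernel is even in $t$ and gives mass $1/2$ to the half-plane $t>t_0$. Therefore
\[
\Phi(w)=\frac{a+b}2+J\int_\R\int_0^{t_0-\kappa s^2/n}K_\lambda(s-s_0,t')\,dt'\,ds+O(\delta^{-3/2}).
\]
On the support of the kernel, $|t_0-\kappa s^2/n|\lesssim\ell$, since $\delta^2\lesssim n$. Evenness gives $K_\lambda(s,t')=K_\lambda(s,0)+O(t'^2\delta^{-4})$. By \eqref{eq:K} and symmetry, the double integral equals
\[
\int_\R\Big(t_0-\frac{\kappa s^2}n\Big)K_\lambda(s-s_0,0)\,ds+O\Big(\frac{\ell^3}{\delta^3}\Big)=\frac{t_0-\kappa s_0^2/n}\lambda+O\Big(\frac{\ell^3}{\delta^3}\Big).
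\]
Multiplying by $\lambda$ and collecting the errors proves the lemma.
\end{proof}

\subsubsection{The matching step}

The following deterministic statement serves both the second and the third pass. Call an array $u$ \emph{admissible} if $|u_q-x_q|\lesssim\ell$ for all $q$, and $|u_q-x_q|\lesssim\ell^2/n$ for all common $q$ with $\dist(q,\Sigma)\ge20L\ell$. Define its guide error by
\[
e(p)=\delta\max_{|v|_\infty\le1}\big|\big(K_\delta*(u-x)\big)(p+v)\big| .
\]

\begin{prop}\label{prop:match}
Let $u$ be admissible, $B\subset A$ and $N=N_{u,B}$. Let $B_0\subset B$ be a set of regular pixels on which $e\le\ell^{-3}$, and let $B_1=\{p\in B_0:|\varphi_p|<r_0+2\}$. Then
\begin{align}
\sum_{p\in B}\mathcal L(p)&\lesssim\sum_{p\in B_0}\big(\delta^{-1}+e(p)^2\big)+\delta\ell+|B\setminus B_0|,\label{eq:match1}\\
\sum_{p\in B\setminus B_1}\mathcal L(p)&\lesssim\delta\ell+|B\setminus B_0| .\label{eq:match2}
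\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: the guide patch determines the geometry.} Let $p,q\in B_0$ satisfy $|\gamma_u(p)-\gamma_u(q)|\le2\delta^{-1/2}$, and put $\eta=\delta^{-1/2}+e(p)+e(q)\lesssim\ell^{-3}$. Apply Lemma \ref{lem:guide} with $\lambda=\delta$. Subtracting the entry $v=0$ from the entries $v=(1,0)$ and $v=(0,1)$ gives $|J_p\nu_p-J_q\nu_q|\lesssim\eta$, and hence $|J_p-J_q|\lesssim\eta$. The entry $v=0$ gives $|(a_p+b_p)-(a_q+b_q)|\lesssim\ell/\delta$. The levels are separated, so $(a_p,b_p)=(a_q,b_q)$. Returning to the same entries and using $J\ge1/L$, we conclude that
\begin{equation}\label{eq:geometry}
|\varphi_p-\varphi_q|+|\nu_p-\nu_q|\lesssim\eta .
\end{equation}

\emph{Step 2: matched pixels have close values.} Let $p,q\in B_0$ with $q\in N(p)\setminus\{p\}$. By \eqref{eq:profile} and \eqref{eq:geometry}, $|\bar f_{p+v}-\bar f_{q+v}|\lesssim\ell\eta=o(1)$ on the whole patch. Since $D^2(p,q)\le2\tau$, the mean square of $T_{p+v}-T_{q+v}$ over the patch is $o(1)$. A fixed fraction of the offsets are multiples of $m$, so $T_p=T_q$. Taking $v=0$ in \eqref{eq:profile} and \eqref{eq:pure} now gives
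\begin{equation}\label{eq:values}
|x_p-x_q|\lesssim\delta^{-1/2}+e(p)+e(q),\qquad\text{and }x_p=x_q\text{ if }p\notin B_1 .
\end{equation}

\emph{Step 3: cells.} Partition $B_0$ into cells. Two pixels share a cell if they have the same levels $(a,b)$ and the same residue modulo $m$, their pairs $(\varphi,\nu)$ lie in the same cube of a grid of side $\ell^{-2}$ in $\R^3$, and their guide patches lie in the same cube of a grid of side $\delta^{-1/2}/3$ in $\R^9$.

If $p,q$ share a cell, then \eqref{eq:profile} gives $D^2(p,q)\lesssim\ell^{-2}$, so $q\in M(p)$. Also $|\gamma_u(p)-\gamma_u(q)|\le\delta^{-1/2}$. Hence $N(p)$ contains the cell of $p$, and the sum of $1/|N(p)|$ over any one cell is at most $1$.

By Step 1, the pixels of $B_0$ whose guide patches lie in a given ball of radius $\delta^{-1/2}$ occupy $O(1)$ cells. It follows that, for every $q\in B$,
\begin{equation}\label{eq:columnsum}
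\sum_{p\in B_0:\ q\in N(p)}\frac1{|N(p)|}\lesssim1 .
\end{equation}

To count the cells, let $p\in B_0$. Admissibility shows that the nine numbers $\delta(K_\delta*(u-x))(p+v)$ differ from each other by at most a constant times
\[
\delta^{-2}\sum_{|q-p|\le\delta+2}|u_q-x_q|\lesssim\delta^{-2}\Big(\delta\ell\cdot\ell+\delta^2\,\frac{\ell^2}n\Big)\lesssim\delta^{-1/2}.
\]
So, by Lemma \ref{lem:guide}, $\gamma_u(p)$ is within $O(\delta^{-1/2})$ of a vector
\[
\Big(\delta\big(\tfrac{a+b}2+\bar T\big)+r+J\ip v\nu\Big)_{|v|_\infty\le1},\qquad|r|\lesssim\ell,\quad|\nu|=1 .
\]
There are $O(1)$ pairs of levels. For each pair, these vectors are covered by $O(\ell\delta^{1/2}\cdot\delta^{1/2})$ balls of radius $\delta^{-1/2}$. Thus there are $O(\delta\ell)$ cells, and
\begin{equation}\label{eq:variance}
\sum_{p\in B_0}\frac1{|N(p)|}\lesssim\delta\ell .
\end{equation}

\emph{Step 4: summation.} The pixels of $B\setminus B_0$ contribute $O(|B\setminus B_0|)$. For $p\in B_0$, Jensen's inequality and \eqref{eq:values} give
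\[
(x[N(p)]-x_p)^2\lesssim\delta^{-1}+e(p)^2+\frac1{|N(p)|}\sum_{q\in N(p)}\big(e(q)^2\mathbf 1_{\{q\in B_0\}}+\mathbf 1_{\{q\notin B_0\}}\big).
\]
If $p\notin B_1$, only the terms $\mathbf 1_{\{q\notin B_0\}}$ are needed. Summing over $p$ and using \eqref{eq:columnsum} and \eqref{eq:variance} proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Condition on $y^{(1)}$. For a common pixel, $z^{(2)}[M(p)]$ is centered Gaussian with variance $O(\ell/n^2)$. By Lemma \ref{lem:first}(c), the output $u$ of the first pass is therefore admissible outside a negligible event.

On $A$ we have $u-x=z^{(2)}$. So, for regular $p$, $|v|_\infty\le1$ and $\lambda\in\{\delta,2\delta\}$,
\[
\lambda\big(K_\lambda*(u-x)\big)(p+v)=\lambda\sum_{q\in A}K_\lambda(p+v-q)z_q^{(2)}+O(\delta\ell^2/n).
\]
The remainder is $O(\delta^{-1/2})$ by \eqref{eq:delta}. The first term is centered Gaussian. It involves $O(\delta\ell)$ pixels with coefficients $O(1/\delta)$, so its variance is $O(\ell/\delta)$. Hence, outside a negligible event,
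\begin{equation}\label{eq:uniform}
\lambda\big|\big(K_\lambda*(u-x)\big)(p+v)\big|\lesssim\ell\,\delta^{-1/2}=o(\ell^{-3})
\end{equation}
for all such $p,v,\lambda$. Moreover, the expectation of $e(p)^2$ over the retained event is $O(\ell/\delta)$.

Apply \eqref{eq:match1} with $B=A$ and with $B_0$ the set of regular pixels, and add \eqref{eq:common}. This gives
\[
\E\|\hat f^{\,\delta}-x\|^2\lesssim n\ell\cdot\frac\ell\delta+\delta\ell+\ell^4\lesssim\frac{n\ell^2}\delta,
\]
because $\delta\le2\sqrt n$. This is \eqref{eq:goal}.
\end{proof}

\section{Removing the Logarithm}\label{sec:third}

The logarithms in Theorem \ref{thm:two} come from the width $\ell$ of the noisy halo. After the second pass we can trim the halo to constant width and match once more. To trim it we use a difference of two blurs, as in the edge detector of Marr and Hildreth \cite{MH}. With $u$ and $N_2$ as in Section \ref{sec:alg} and a parameter $W\ge1$, define
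\[
B=\big\{p\in A:\ \delta\,|(K_\delta*u)(p)-(K_{2\delta}*u)(p)|\le W\big\},
\]
\[
u'_p=\begin{cases}y^{(3)}[N_2(p)]&\text{if } p\notin B,\\ y_p^{(3)}&\text{if } p\in B,\end{cases}\qquad
N_3(p)=\begin{cases}N_2(p)&\text{if } p\notin B,\\ N_{u',B}(p)&\text{if } p\in B.\end{cases}
\]
Put $\hat f_p^{\,\delta,W}=y^{(4)}[N_3(p)]$. Let $\hat f^{\,\rm III}$ be the array nearest to $y^{(5)}$ among those for which $\delta$ and $W$ are powers of two in $[1,n]$.

\begin{thm}\label{thm:three}
For every $1<\alpha<5/2$ and $L\ge2$,
\[
R_n(\mathcal P^\alpha(L),\hat f^{\,\rm III})\lesssim n^{-\frac{4\alpha-1}{2\alpha+1}} .
\]
Consequently, $R_n(H_0^\alpha(C),\hat f^{\,\rm III})\asymp R_n^*(H^\alpha(C))$ for all $1<\alpha<5/2$ and $C>0$.
\end{thm}

\begin{proof}
Take $\delta$ as before, and let $W$ be the least power of two with $W\ge r_0+2$. By Lemma \ref{lem:select}, it suffices to show that $\E\|\hat f^{\,\delta,W}-x\|^2\lesssim n/\delta$. Condition on $y^{(1)}$ and $y^{(2)}$, on the event retained in the proof of Theorem \ref{thm:two}. The sets $B$ and $N_2(p)$ are then fixed.

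\emph{Pixels outside $B$.} For regular $p$, Lemma \ref{lem:guide} and \eqref{eq:uniform} give
\[
\delta\big[(K_\delta*u)(p)-(K_{2\delta}*u)(p)\big]=J_p\varphi_p/2+o(1).
\]
So $B$ contains every regular pixel with $|\varphi_p|<r_0+2$, and every regular pixel of $B$ is within distance $O(1)$ of $\Gamma$. The first fact and \eqref{eq:match2}, applied to the second pass, give
\begin{equation}\label{eq:outside}
\E\sum_{q\in A\setminus B}(u'_q-x_q)^2=\E\sum_{q\in A\setminus B}(\hat f_q^{\,\delta,W}-x_q)^2\lesssim\delta\ell .
\end{equation}
The common pixels contribute $O(\ell^4)$ by \eqref{eq:common}.

\emph{The new guide.} As before, $u'$ is admissible outside a negligible event. Let $e'$ be its guide error. Let $B'$ be the set of pixels of $B$ at distance at least $8L\delta$ from $\Sigma$. By \eqref{eq:count}, $|B'|\lesssim n$ and $|B\setminus B'|\lesssim\delta\ell$. For $p\in B'$, splitting the convolution over $B$, $A\setminus B$ and $S\setminus A$ gives
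\[
e'(p)\lesssim Z(p)+Y(p)+\delta^{-1/2},
\]
where
\begin{align*}
Z(p)&=\max_{|v|_\infty\le1}\Big|\delta\sum_{q\in B}K_\delta(p+v-q)z_q^{(3)}\Big|,\\
Y(p)&=\frac1\delta\sum_{q\in A\setminus B,\ |q-p|\le\delta+2}|u'_q-x_q| .
\end{align*}
The pixels of $B$ within distance $\delta+2$ of $p$ are regular, so they lie within $O(1)$ of $\Gamma$. By \eqref{eq:count} there are $O(\delta)$ of them. Hence $\E Z(p)^2\lesssim1/\delta$, and outside a negligible event $Z(p)=o(\ell^{-3})$ on all of $B'$.

The sum defining $Y(p)$ has $O(\delta\ell)$ terms, and each $q$ occurs in it for $O(\delta\ell)$ pixels $p$. The Cauchy--Schwarz inequality and \eqref{eq:outside} therefore give
\[
\E\sum_{p\in B'}Y(p)^2\lesssim\ell^2\,\E\sum_{q\in A\setminus B}(u'_q-x_q)^2\lesssim\delta\ell^3 .
\]

\emph{Pixels in $B$.} Let $B_0=\{p\in B':e'(p)\le\ell^{-3}\}$. Every $p\in B'\setminus B_0$ has $Y(p)\gtrsim\ell^{-3}$, so
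\[
|B\setminus B_0|\lesssim\delta\ell+\ell^6\sum_{p\in B'}Y(p)^2 .
\]
Now \eqref{eq:match1}, applied to $u'$, bounds the expected total squared error on $B$ by a constant times
\[
\frac{|B'|}\delta+\E\sum_{p\in B'}\big(Z(p)^2+\ell^6Y(p)^2\big)+\delta\ell\lesssim\frac n\delta+\delta\ell^9 .
\]
Since $\alpha<5/2$, we have $\delta\lesssim n^{1/2-c}$ for some $c>0$, and so $\delta\ell^9\lesssim n/\delta$. This proves the bound. The last claim follows from Lemma \ref{lem:inclusion} and Theorem \ref{thm:minimax}.
\end{proof}

\section{Discussion}

For pixel averages, the optimal rate on images with twice differentiable edges is $n^{-7/5}$, and iterated NLM with isotropic patches attains it. The suboptimality found in \cite{MNB} is thus a property of a single pass on the raw data. Once the noise far from the edges has been removed, a radial blur averages along the contour without being told its direction.

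The results have limits. For $\alpha>5/2$ our bound for NLM stays at $n^{-3/2}\log^2n$, while the minimax rate continues to improve. We do not know whether patch matching without a model of the sensor can close this gap. The analysis of NLM excludes edges that run along the frame, cusps and smooth shading. It also uses Gaussian noise of known variance to make independent copies, and we have not shown that the copies can be dispensed with. Finally, the theorems are asymptotic, and we have not tested the algorithm at practical image sizes.

\end{document}
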